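\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fr}{\mathfrak{f}}
\newcommand{\RigIsoc}{\mathrm{RigIsoc}}
\newcommand{\Kal}{\mathrm{Kal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}

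\title{A period ring for the local Kaletha gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertoloni Meli and Dillery that rigid
isocrystals over a $p$-adic field are the representations of Kaletha's gerbe
$\mc{E}_{\Kal}$. We write the gerbe as an explicit semidirect product and
identify both categories with a category of modules over one graded ring. The
classification of the simple objects then follows from the Dieudonn\'e--Manin
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Let $F$ be a $p$-adic field with absolute Galois group $\Gamma$. To state the
refined local Langlands correspondence for all inner forms of a quasi-split
group, Kaletha \cite{Kal16} introduced an extension $\mc{E}_{\Kal}$ of $\Gamma$
by the $\ov{F}$-points of $u=\varprojlim_{E,n}\Res_{E/F}(\mu_n)$. It is
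specified by a cohomology class. Bertoloni Meli and Dillery \cite{BMD} found a
category $\RigIsoc_F$ of linear-algebraic objects that is to $\mc{E}_{\Kal}$
what isocrystals are to the Dieudonn\'e gerbe. Our aim is a simpler proof of
their result.

We first recall their category; the notation is collected in
\S\ref{sec:notation}. For each finite Galois extension $E/F$, fix an
anti-uniformizer $\varpi_E\in E$, that is, the inverse of a uniformizer. The ring
\[
R_{E/F}=L_E[\,T_\sigma^{\pm1}:\sigma\in\Gamma_{E/F}\,]
\]
is graded by $\Lambda_E=\prod_{\Gamma_{E/F}}\Z$. It carries a semilinear action
of $W_{L_E/F}$, in which an inertia element $\gamma$ and a Frobenius lift $\fr$
act by
\begin{equation}\label{eq:action}
\gamma T_\sigma=T_{\gamma\sigma},\qquad
\fr T_\sigma=
\begin{cases}
(\fr\sigma)(\varpi_E)\,T_{\fr\sigma}&\text{if }\fr\sigma\in\Omega_E,\\
T_{\fr\sigma}&\text{otherwise.}
\end{cases}
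\end{equation}
Here $\Omega_E\subset\Gamma_{E/F}$ is the inertia subgroup. For
$\lambda\in\Lambda_E$ put
$\varpi_E^\lambda=\prod_\sigma\sigma(\varpi_E)^{\lambda(\sigma)}$. A
\emph{rigid isocrystal of level $(E,n)$} is
\begin{itemize}
\item[(i)] a finitely generated $\frac1n\Lambda_E$-graded $R_{E/F}$-module
$V=\bigoplus_aV_a$, with
\item[(ii)] an $R_{E/F}$-semilinear action of $W_{L_E/F}$ satisfying
$wV_a=V_{wa}$, such that
\item[(iii)] each $V_a$ has an $L_E$-basis on which $\fr_E^n$ acts by
$\varpi_E^{na}$.
\end{itemize}
With graded equivariant $R_{E/F}$-linear maps as morphisms, and with the tensor
product over $R_{E/F}$, these form a tensor category $R\mc{I}_{E/F,n}$. For
$E\subset K$ and $n\mid n'$, extension of scalars along an embedding
$R_{E/F}\to R_{K/F}$ gives a functor $R\mc{I}_{E/F,n}\to R\mc{I}_{K/F,n'}$; see
\S\S\ref{sec:ring}--\ref{sec:pure}. The direct limit is $\RigIsoc_F$.

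\begin{thm}[{\cite[Theorem 1.1]{BMD}}]\label{thm:main}
There is an $F$-linear tensor equivalence
$\RigIsoc_F\simeq\Rep(\mc{E}_{\Kal})$. In particular, $\RigIsoc_F$ is Tannakian
over $F$, and its gerbe of fiber functors is banded by $u$ and has class
$[\mc{E}_{\Kal}]=-1\in\widehat{\Z}\cong H^2(\Gamma,u)$.
\end{thm}

The proof in \cite[\S2]{BMD}, the only one we know of, builds the category in
stages. It uses products of gerbes, quotients of Tannakian categories, Galois
descent of categories and limits, and it computes the effect of each stage on
the band. We replace these stages by one ring. Let $R$ be the union of the
$R_{E/F}$, and let $B$ be obtained from $R$ by adjoining all roots of the
monomials. An extension $\mc{W}$ of the Weil group by $u$ acts on $B$, with
$B^u=R$. A computation with one cyclic cocycle shows that the profinite
completion of $\mc{W}$ is $\mc{E}_{\Kal}$. The equivalence is then
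\[
U\longmapsto(B\otimes_{\ov F}U)^u,
\]
and the proof consists of rescaling basis vectors. No band has to be computed,
and the Tannakian axioms for $\RigIsoc_F$ need no separate check. The argument
also allows the $\varpi_E$ to be arbitrary, whereas \cite{BMD} requires them to
be norm-compatible (see Remark~\ref{rem:compatible}).

The same setup gives the second theorem of \cite{BMD}, without the use of
twisted Levi subgroups or Tate--Nakayama duality. Consider pairs $(E,(a_i))$,
where $E\subset\ov F$ is finite over $F$ and
$(a_i)\in(\Q/\Z)^{\Hom_F(E,\ov F)}$. Call a pair \emph{primitive} if $(a_i)$ is
not inflated from a proper subextension of $E/F$. The group $\Gamma$ acts on
pairs by conjugating $E$ and transporting the tuple. On the pairs whose field is
conjugate to $E$, it acts through $\Gamma_{\widetilde E/F}$, where
$\widetilde E$ is the Galois closure.

\begin{thm}[{\cite[Theorem 1.2 and \S3.5]{BMD}}]\label{thm:simple}
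The category $\RigIsoc_F$ is semisimple, and the isomorphism classes of its
simple objects are in bijection with the $\Gamma$-orbits of primitive pairs. The
object attached to $(E,(a_i))$ has rank $s[E:F]$, where $s$ is the order of
$\sum_ia_i$ in $\Q/\Z$.
\end{thm}

Several of the ideas we use come from earlier work. Fargues \cite{Far22}
obtained the product of $\mc{E}_{\Kal}$ with the isocrystal gerbe as the gerbe
of roots of a torsor under $\varprojlim_E\Res_{E/F}\mathbb{G}_m$; see the
accounts in \cite[\S2.1]{DE26} and \cite[\S3.3]{BMD}. The group $\mc{W}$ is a
group-theoretic form of his construction, although we use none of his results.
Comparing two categories through a ring that carries both structures is
Fontaine's method \cite{Fon94}. The representatives with values in $[0,1)$ used
in \S\ref{sec:structure} appear in \cite[\S\S2.3, 3.3]{BMD}. The indexing of
simple objects by Galois orbits of characters is a general feature of gerbes
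whose band is of multiplicative type \cite{Saa72}.

\subsection{Preliminary notation}\label{sec:notation}
We use the following conventions.
\begin{itemize}
\item $L$ is the completed maximal unramified extension of $F$, and
$\ov F\subset\ov L$ are algebraic closures. The valuation $\val$ on $\ov L$ has
$\val(F^\times)=\Z$.
\item $I\subset W\subset\Gamma$ are the inertia and Weil groups, $\fr\in W$ is a
lift of the arithmetic Frobenius, and $\deg\colon W\to W/I=\Z$ sends $\fr$ to
$1$.
\item For $E/F$ finite, $I_E\subset W_E\subset\Gamma_E$ and $L_E=EL$ are the
analogous objects, $f_E$ is the residue degree, and $\fr_E\in W_E/I_E$ is the
Frobenius. The group $W$ acts on $\ov L=\bigcup_EL_E$, with $\ov L^{I_E}=L_E$
and $\ov L^{W_E}=E$.
\item For $E/F$ Galois, $W_{L_E/F}=W/I_E$. In this group $\fr_E$ is central, and
$\fr^m=\fr_E^{m/f_E}$ whenever $[E:F]$ divides $m$. Throughout
\S\ref{sec:construction}, the letters $E$ and $K$ denote finite Galois
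extensions of $F$.
\item $\Lambda=\bigcup_E\Lambda_E$ is the group of locally constant functions
$\Gamma\to\Z$, and $\Lambda_\Q=\Lambda\otimes\Q$. The action of $\Gamma$ is
$(\gamma a)(\sigma)=a(\gamma^{-1}\sigma)$. We write $\mean{a}\in\Q$ for the mean
value of $a\in\Lambda_\Q$. Thus $\val(\varpi_E^\lambda)=-f_E\mean{\lambda}$.
\item The character group of $u$ is $\Lambda_\Q/\Lambda$. We also write $u$ for
the profinite group $u(\ov F)=\Hom(\Lambda_\Q/\Lambda,\ov F^\times)$.
\end{itemize}

We need three facts about local fields, found in
\cite[X \S7, XIII \S5 and XIV \S1]{Ser79} respectively.
\begin{itemize}
\item[(F1)] For $E\subset K$, the norm $L_K^\times\to L_E^\times$ is surjective.
\item[(F2)] For $n\ge1$, every unit of $L_E$ has the form $\fr_E^n(\eta)/\eta$
with $\eta\in L_E^\times$. So by rescaling an eigenvector of an
$\fr_E^n$-semilinear bijection, one can replace its eigenvalue by any element of
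$L_E^\times$ of the same valuation.
\item[(F3)] For $\gamma\in\Gamma$ let $j(\gamma)\in\{0,\dots,n-1\}$ be its
degree modulo $n$, and put
$\kappa(\gamma,\gamma')=\lfloor(j(\gamma)+j(\gamma'))/n\rfloor$. If $\pi$ is a
uniformizer of $F$, the class of $\pi^\kappa$ in $H^2(\Gamma,\ov F^\times)$ has
invariant $1/n$.
\end{itemize}

Finally, we recall the definition of $\mc{E}_{\Kal}$. Let
$\chi_n\colon u\to\mu_n$ be the character given by the constant function $1/n$.
By \cite[Theorem 3.1]{Kal16}, which rests on local Tate duality, the map
\begin{equation}\label{eq:H2}
H^2(\Gamma,u)\longrightarrow\varprojlim_n\tfrac1n\Z/\Z=\widehat\Z,\qquad
\xi\longmapsto\bigl(\inv_F(\chi_{n*}\xi)\bigr)_n
\end{equation}
is an isomorphism. The gerbe $\mc{E}_{\Kal}$ is any profinite extension of
$\Gamma$ by $u$ of class $-1=(-1/n)_n$.\footnote{Kaletha uses the groups
$\Res_{E/F}(\mu_n)/\mu_n$. They have the same limit, because a function
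$\Gamma_{E/F}\to\frac1n\Z/\Z$ has sum zero on $\Gamma_{K/F}$ once $n$ divides
$[K:E]$. In \cite[\S2.7]{BMD} the map \eqref{eq:H2} is written using Shapiro's
lemma and $\inv_E$. It is the same map, since $\chi_n$ is the norm on
$\Res_{E/F}(\mu_n)$ and corestriction preserves invariants.}
For a profinite extension $\mc{E}$ of $\Gamma$ by $u$, let $\Rep(\mc{E})$ be the
category of finite-dimensional $\ov F$-vector spaces with a semilinear
$\mc{E}$-action having open stabilizers. By the usual dictionary
\cite[\S4]{LR87}, it is Tannakian over $F$, and its gerbe of fiber functors is
the $u$-gerbe defined by $\mc{E}$. So the second sentence of
Theorem~\ref{thm:main} follows from the first.

\tableofcontents

\section{Construction of the equivalence}\label{sec:construction}

\subsection{The gerbe}\label{sec:gerbe}
Choose uniformizers $\pi_E$ of the fields $L_E$ such that $\pi_F\in F$ and
$N_{L_K/L_E}(\pi_K)=\pi_E$ for $E\subset K$. To do so, apply (F1) along a
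cofinal chain starting at $F$, and define the remaining $\pi_E$ as norms. By
norm-compatibility, the formula
\[
b(\lambda)=\prod_{\gamma\in I/I_E}\gamma(\pi_E)^{\lambda(\gamma)}
\qquad(\lambda\in\Lambda_E)
\]
defines a homomorphism $b\colon\Lambda\to\ov L^\times$, and it is
$I$-equivariant. Since $\ov L^\times$ is divisible, we may extend $b$ to an
element of
\[
\bS=\Hom(\Lambda_\Q,\ov L^\times).
\]
The group $W$ acts on $\bS$ by ${}^wx(a)=w(x(w^{-1}a))$, and $u\subset\bS$ is
the subgroup of elements trivial on $\Lambda$. Inside $\bS\rtimes W$, put
\[
P=u\rtimes I,\qquad\Phi=b\,\fr,\qquad\mc{W}=P\rtimes\Phi^{\Z}.
\]
Here $\Phi$ normalizes the profinite group $P$ because $b/{}^\gamma b\in u$ for
$\gamma\in I$. The projection to $W$ identifies $\mc{W}/u$ with $W$.

Let $B=\bigoplus_{a\in\Lambda_\Q}\ov L\,t^a$ be the group algebra of
$\Lambda_\Q$. The group $\bS\rtimes W$, and hence $\mc{W}$, acts on this ring by
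\[
(xw)(\ell\,t^a)=x(wa)^{-1}\,w(\ell)\,t^{wa}.
\]
Given $E$ and $n$, take any $K\supset E$ such that $L_K$ contains $\mu_n$ and
$b(\frac1n\Lambda_E)$. Then the subring $L_K[\frac1n\Lambda_E]$ is
$\mc{W}$-stable. Its pointwise stabilizer in $P$, which is
$\{x\in u:x(\frac1n\Lambda_E)=1\}\rtimes I_K$, is therefore normal in $\mc{W}$.
These subgroups form a basis of neighborhoods of $1$ in $P$, so the action of
$\Phi^\Z$ on $P$ extends continuously to $\widehat\Z$. We set
\[
\mc{E}=P\rtimes\Phi^{\widehat\Z}.
\]
This is the completion of $\mc{W}$ with respect to its open subgroups of finite
index. It is an extension of $I\rtimes\fr^{\widehat\Z}=\Gamma$ by $u$.

\begin{prop}\label{prop:class}
The extension $\mc{E}$ has class $-1$, so we may take $\mc{E}_{\Kal}=\mc{E}$.
\end{prop}

\begin{proof}
Fix $n$. For $g=xw\in\mc{W}$ put $z(g)=x(1/n)$. Since $W$ fixes the constant
function $1/n$, the map $z$ is a $1$-cocycle, and it restricts to $\chi_n$ on
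$u$. We have $z(g)^n=\pi_F^{\deg g}$, as both sides are cocycles that agree on
$P$ and at $\Phi$. Define
\[
\psi(g)=z(g)\,\pi_F^{-\lfloor\deg(g)/n\rfloor}\in\ov F^\times.
\]
With $\kappa$ as in (F3), we get
\begin{equation}\label{eq:psi}
\psi(gh)=\psi(g)\cdot g(\psi(h))\cdot\pi_F^{-\kappa(g,h)}.
\end{equation}
On $\deg^{-1}(n\Z)$ the map $\psi$ is a continuous cocycle with values in
$\mu_n$, so it is trivial on an open subgroup $H$ of finite index. By
\eqref{eq:psi}, $\psi$ is right $H$-invariant. It therefore extends to a locally
constant function on $\mc{E}$, which still satisfies \eqref{eq:psi}.

Choose a continuous section $\gamma\mapsto g_\gamma$ of $\mc{E}\to\Gamma$, and
write $g_\gamma g_{\gamma'}=\xi(\gamma,\gamma')g_{\gamma\gamma'}$. Applying
$\psi$ gives
\[
\chi_n(\xi(\gamma,\gamma'))
=\frac{\psi(g_\gamma)\,\gamma(\psi(g_{\gamma'}))}{\psi(g_{\gamma\gamma'})}
\cdot\pi_F^{-\kappa(\gamma,\gamma')}.
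\]
The fraction is a coboundary, so $\inv_F(\chi_{n*}\xi)=-1/n$ by (F3).
\end{proof}

\subsection{The rings $R_{E/F}$}\label{sec:ring}
Put $R=B^u=\ov L[\Lambda]$. We let $W$ act on $R$ through $W=\mc{W}/u$, so that
$\fr$ acts as $\Phi$. The subring $L_E[\Lambda_E]$ is $W$-stable, and $I_E$ acts
trivially on it.

\begin{lem}\label{lem:ring}
There is a $W$-equivariant isomorphism of graded $L_E$-algebras
$R_{E/F}\cong L_E[\Lambda_E]$. The monomials
$T^\lambda=\prod_\sigma T_\sigma^{\lambda(\sigma)}$ satisfy
$\fr_ET^\lambda=\varpi_E^\lambda T^\lambda$.
\end{lem}

\begin{proof}
Let $\delta\in\Lambda_E$ be the indicator function of $\Gamma_E$, and put
$f=f_E$. For $0<k<f$ the function $\fr^k\delta$ vanishes on $I$, so
$\fr^kt^\delta=t^{\fr^k\delta}$. Write $\fr^f=\gamma\fr_E$ in $W/I_E$, with
$\gamma\in I$. Then
\[
\fr^ft^\delta=b(\gamma\delta)^{-1}t^{\gamma\delta}=\gamma(\pi_E^{-1}t^\delta),
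\qquad\text{so}\qquad\fr_Et^\delta=\pi_E^{-1}t^\delta.
\]
By (F2), some $T\in L_E^\times t^\delta$ satisfies $\fr_ET=\varpi_ET$. For
$\sigma\in\Gamma_{E/F}$ let $w_\sigma\in W/I_E$ be its unique lift with
$0\le\deg w_\sigma<f$, and put $T_\sigma=w_\sigma T$. The degrees $\sigma\delta$
of these elements form the standard basis of $\Lambda_E$. We have
$\gamma w_\sigma=w_{\gamma\sigma}$ for all $\gamma\in I$. Also, $\fr w_\sigma$
equals $w_{\fr\sigma}\fr_E$ if $\fr\sigma\in\Omega_E$, and $w_{\fr\sigma}$
otherwise. This gives \eqref{eq:action}. Finally
$\fr_ET_\sigma=w_\sigma\fr_ET=\sigma(\varpi_E)T_\sigma$.
\end{proof}

We fix these isomorphisms and regard each $R_{E/F}$ as a subring of $R$. The
transition maps $R_{E/F}\to R_{K/F}$ are the inclusions.

\begin{rem}\label{rem:compatible}
In \cite{BMD} it is assumed that $N_{L_K/L_E}(\varpi_K)=\varpi_E$, and the
transition maps are $T^\lambda\mapsto T^\lambda$. Suppose the assumption holds
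on a cofinal set of fields that includes $F$. For $E$ in this set we may choose
$\pi_E=\varpi_E^{-1}$ and $T=t^\delta$. Then $T^\lambda=t^\lambda$, so our
transition maps and our direct limit are those of \cite[\S\S2.6--2.7]{BMD}.

Such a set exists for suitable $\varpi_E$. Take the fields with
$\fr^{f_E}\in W_E$, and let $\varpi_E^{-1}$ have Artin symbol $\fr^{f_E}$
(cf.\ \cite{KdS96}); the norm relation follows from the functoriality of the
reciprocity map under norm and transfer. The assumption cannot, however, hold
for all $E\subset K$ at once. If $F(\sqrt\epsilon)/F$ is unramified quadratic,
the Hilbert symbols satisfy
$(\varpi_F,\pi_F)(\varpi_F,\epsilon\pi_F)=(\varpi_F,\epsilon)=-1$. So $\varpi_F$
is not a norm from both $F(\sqrt{\pi_F})$ and $F(\sqrt{\epsilon\pi_F})$. This is
why we take $\pi_E$ in $L_E$ rather than in $E$.
\end{rem}

\subsection{Pure modules}\label{sec:pure}
We now restate condition (iii) without reference to a level. For $A=R$ or $B$,
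an \emph{equivariant $A$-module} is a $\Lambda_\Q$-graded $A$-module $M$ with a
semilinear action of $\mc{W}$ such that $gM_a=M_{ga}$. When $A=R$ we require $u$
to act trivially, so that the action is one of $W$. Morphisms are graded
equivariant $A$-linear maps.

\begin{defn}
A nonzero vector $v\in M_a$ is \emph{pure} if it is fixed by an open subgroup of
$P$ and
\[
\Phi^mv=cv,\qquad\val(c)=-m\mean{a},
\]
for some $m\ge1$ and $c\in\ov L^\times$. The module $M$ is \emph{pure} if it has
a finite $A$-basis of pure vectors.
\end{defn}

The exponent $m$ may be replaced by any multiple, so tensor products of pure
vectors are pure. Moreover, every nonzero homogeneous element $r\in B_a$ is
pure. Indeed, $r$ has open stabilizer in $P$. Choose $E$ and $n$ with
$na\in\Lambda_E$, and take $m=[E:F]$, so that $\Phi^mr=cr$ for some $c$. Since
$r^n\in\ov L^\times T^{na}$, and rescaling an eigenvector does not change the
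valuation of its eigenvalue, Lemma~\ref{lem:ring} gives
$\val(c^n)=-m\mean{na}$. It follows that
\begin{equation}\label{eq:rescale}
\text{a pure vector stays pure when multiplied by a nonzero homogeneous element
of $A$.}
\end{equation}

\begin{prop}\label{prop:limit}
Extension of scalars maps $R\mc{I}_{E/F,n}$ to $R\mc{I}_{K/F,n'}$ for
$E\subset K$ and $n\mid n'$. The functors $V\mapsto R\otimes_{R_{E/F}}V$ give a
tensor equivalence from $\RigIsoc_F$ to the category of pure $R$-modules.
\end{prop}

\begin{proof}
Let $V$ satisfy (i) and (ii). Multiplication by $T^\lambda$ is a bijection
$V_a\to V_{a+\lambda}$. Hence $L_E$-bases of the $V_a$, for $a$ in a set of
representatives modulo $\Lambda_E$, together form a finite $R_{E/F}$-basis of
$V$. By (F2) and the formula $\fr_ET^\lambda=\varpi_E^\lambda T^\lambda$,
condition (iii) is therefore equivalent to:
\begin{itemize}
\item[(iii$'$)] $V$ has an $R_{E/F}$-basis of vectors $v_i\in V_{a_i}$ with
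$\fr_E^nv_i=c_iv_i$, where $c_i\in L_E^\times$ and $\val(c_i)=-nf_E\mean{a_i}$.
\end{itemize}
Both $\fr_K^{n'}$ and $\fr^{n[E:F]}$ act on $V$ as powers of $\fr_E^n$. So
(iii$'$) passes to level $(K,n')$, and it implies that $R\otimes V$ is pure.

For an equivariant $R$-module $M$, put
\[
M^{(E)}=\bigoplus_{a\in\Q\Lambda_E}M_a^{I_E}.
\]
This is a $W$-stable $R_{E/F}$-submodule, functorial in $M$. Note that
$R^{(E)}=R_{E/F}$. So if $M$ has a basis of $I_E$-fixed vectors $v_i$ with
degrees in $\Q\Lambda_E$, then $M^{(E)}=\bigoplus_iR_{E/F}v_i$. In particular
$(R\otimes V)^{(E)}=V$. Thus our functor is fully faithful at each level, and
hence on the limit.

Now let $M$ have a pure basis $v_i\in M_{a_i}$, with common exponent $m$. Choose
$E$ such that $I_E$ fixes every $v_i$ and every $a_i$ lies in $\Q\Lambda_E$.
Choose a multiple $n$ of $m[E:F]$ such that every $na_i$ lies in $\Lambda_E$.
Then $\fr_E^n=\fr^{nf_E}$ in $W/I_E$, so $V=M^{(E)}$ satisfies (i), (ii) and
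(iii$'$), and $M=R\otimes V$.
\end{proof}

\subsection{The equivalence}
It remains to compare pure $R$-modules with representations of $\mc{E}$. We do
so by extending scalars to $B$ on both sides.

\begin{prop}\label{prop:period}
Both of the $F$-linear tensor functors
\[
\Rep(\mc{E})\xrightarrow{\ B\otimes_{\ov F}-\ }\{\text{pure $B$-modules}\}
\xleftarrow{\ B\otimes_R-\ }\{\text{pure $R$-modules}\}
\]
are equivalences. Here $\mc{W}$ acts diagonally, and a representation of
$\mc{E}$ is placed in degree $0$.
\end{prop}

\begin{proof}
Call a vector \emph{finite} if it is fixed by an open subgroup of $P$ and by a
positive power of $\Phi$. By the construction of $\mc{E}$, an object of
$\Rep(\mc{E})$ is the same as a finite-dimensional semilinear representation of
$\mc{W}$ over $\ov F$ in which every vector is finite. Nonzero finite vectors of
degree $0$ are pure, so the left functor is well defined.

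The finite elements of $B_0=\ov L$ are exactly those of $\ov F$. So if an
equivariant $B$-module has a basis of finite vectors $y_i$ of degree $0$, then
its finite vectors of degree $0$ form the space $\bigoplus_i\ov Fy_i$. In
particular, $U\in\Rep(\mc{E})$ is recovered from $B\otimes U$ as the space of
finite vectors of degree $0$, and the left functor is fully faithful.

Let $N$ be a $B$-module with a pure basis $y_i$. By \eqref{eq:rescale} we may
multiply by monomials and assume that each $y_i$ has degree $0$. Then
$\Phi^my_i=c_iy_i$, where the $c_i$ are units of some $L_E$. After replacing $m$
by $m[E:F]$, the element $\Phi^m$ acts on $L_E$ as a positive power of $\fr_E$.
By (F2) we can rescale the $y_i$ so that $\Phi^my_i=y_i$, and they are then
finite. Now $U=\bigoplus_i\ov Fy_i$ is the space of all finite vectors of degree
$0$. It is $\mc{W}$-stable, because being finite means having an open stabilizer
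of finite index. So $U\in\Rep(\mc{E})$ and $N=B\otimes U$. Thus the left functor
is an equivalence.

Since $B^u=R$, a pure $R$-module $M$ is recovered as $(B\otimes_RM)^u$, so the
right functor is fully faithful. Given a pure $B$-module, write it as
$N=B\otimes U$. The group $u$ acts linearly on $U$ through a finite abelian
quotient. Hence $U$ has a basis $y_i$ with $xy_i=x(a_i)y_i$ for all $x\in u$,
where $a_i\in\Lambda_\Q$. The vectors $t^{a_i}y_i$ form a $B$-basis of $N$. They
are fixed by $u$, and they are pure by \eqref{eq:rescale}. So
$N^u=\bigoplus_iR\,t^{a_i}y_i$ is a pure $R$-module, and $N=B\otimes_RN^u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:limit} and~\ref{prop:period} give
$\RigIsoc_F\simeq\Rep(\mc{E})$, and $\mc{E}=\mc{E}_{\Kal}$ by
Proposition~\ref{prop:class}.
\end{proof}

The resulting fiber functor $\omega$ over $\ov F$ sends $V$ to the space of
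finite vectors of degree $0$ in $B\otimes_{R_{E/F}}V$. On the part of
$\omega(V)$ coming from $V_a$, the band $u$ acts by the character $a$ modulo
$\Lambda$, as in \cite[\S3.1]{BMD}.

\section{The structure of $\RigIsoc_F$}\label{sec:structure}

In this section we identify $\RigIsoc_F$ with the category of pure $R$-modules.
Finite extensions of $F$ are no longer assumed to be Galois.

\subsection{Reduction to isocrystals}
An $E$-isocrystal is a finite-dimensional $L_E$-vector space with a semilinear
action of $W_E/I_E=\fr_E^\Z$. The Dieudonn\'e--Manin theorem (see
\cite[\S3]{Kot85}) says that these form a semisimple category, with exactly one
simple object $D_{r/s}$ for each slope $r/s\in\Q$ in lowest terms. This object
has a basis $d,\fr_Ed,\dots,\fr_E^{s-1}d$, with $\fr_E^sd=\pi^rd$ for a
uniformizer $\pi$ of $E$.

Let $\Delta\subset\Lambda_\Q$ be the set of functions with values in $[0,1)$. It
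is a $\Gamma$-stable set of representatives for $\Lambda_\Q/\Lambda$, and its
$\Gamma$-orbits are also its $W$-orbits. For $a\in\Delta$, let $E=E(a)$ be the
fixed field of the stabilizer of $a$. Then $a$ is a function on
$\Gamma_E\backslash\Gamma$, and the sum of its values on this set is
$|a|=[E:F]\mean{a}$. To an $E$-isocrystal $D$ we attach the equivariant
$R$-module
\[
M(a,D)=R\otimes_{\ov L}\Ind_{W_E}^W(\ov L\otimes_{L_E}D).
\]
Here the summand $w\otimes(\ov L\otimes D)$ of the induced module is placed in
degree $wa$, and $\ell\in\ov L$ acts on it by
$\ell(w\otimes v)=w\otimes w^{-1}(\ell)v$.

\begin{prop}\label{prop:isoc}
Let $a$ run over representatives for $\Gamma\backslash\Delta$. The functors
$M(a,-)$ give an equivalence of $F$-linear categories
\[
\bigoplus_a\ \{E(a)\text{-isocrystals with all slopes equal to }{-|a|}\}
\xrightarrow{\ \sim\ }\RigIsoc_F.
\]
\end{prop}

\begin{proof}
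First consider all finitely generated equivariant $R$-modules $M$ in which every
vector is fixed by an open subgroup of $I$. Pure modules are among them. We have
$M=R\otimes_{\ov L}\bigoplus_{a\in\Delta}M_a$, compatibly with $W$. The part of
this sum indexed by the orbit of $a$ is induced from the $W_{E(a)}$-module
$M_a$. By Hilbert's Theorem 90, $M_a=\ov L\otimes D_a$ for the $E(a)$-isocrystal
$D_a=M_a^{I_{E(a)}}$. So $M\mapsto(D_a)_a$ is an equivalence onto the direct sum
of the full categories of $E(a)$-isocrystals, with inverse given by the
$M(a,-)$.

It remains to decide when $M$ is pure. By \eqref{eq:rescale}, this happens
exactly when $M_a$ has an $\ov L$-basis of pure vectors for every $a\in\Delta$.
The action of $W$ preserves purity, because $\fr^m$ is central in $W/I_K$ when
$K/F$ is Galois of degree dividing $m$. So it is enough to test one $a$ in each
orbit. Put $E=E(a)$, and let $\nu_i$ be the slopes of $D_a$, with multiplicity.
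By the Dieudonn\'e--Manin theorem, $D_a$ has a basis $d_i$ such that, for all
sufficiently divisible $m$,
\[
\fr^md_i=c_id_i,\qquad\val(c_i)=m\nu_i/[E:F].
\]
If every $\nu_i$ equals $-|a|$, this basis is pure. Conversely, suppose that
$\sum_i\ell_id_i$ is pure, with eigenvalue $c$ for such an $m$. Then
$\fr^m(\ell_i)c_i=c\,\ell_i$, so $\nu_i=-|a|$ whenever $\ell_i\ne0$. Hence pure
vectors span $M_a$ only if every $\nu_i$ equals $-|a|$.
\end{proof}

\subsection{Classification of simple objects}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Proposition~\ref{prop:isoc} and the Dieudonn\'e--Manin theorem, $\RigIsoc_F$
is semisimple, and its simple objects are the modules
\[
X_a=M(a,D_{-|a|}),
\]
one for each $\Gamma$-orbit in $\Delta\cong\Lambda_\Q/\Lambda$. The rank of
$X_a$ is $s[E(a):F]$, where $s$ is the denominator of $|a|$.

Now $\Lambda_\Q/\Lambda$ is the group of locally constant functions
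$\Gamma\to\Q/\Z$. The bijection
$\Gamma_E\backslash\Gamma\to\Hom_F(E,\ov F)$ given by
$\sigma\mapsto\sigma^{-1}|_E$ identifies its $\Gamma_E$-fixed elements with the
tuples $(a_i)\in(\Q/\Z)^{\Hom_F(E,\ov F)}$. A tuple is inflated from
$K\subset E$ exactly when the corresponding function is fixed by $\Gamma_K$.
Thus $a\mapsto(E(a),(a_i))$ is a $\Gamma$-equivariant bijection from $\Delta$ to
the set of primitive pairs, and $|a|\equiv\sum_ia_i$ modulo $\Z$.
\end{proof}

\begin{rem}
The elliptic twisted Levi subgroups of \cite[\S3.5]{BMD} can be read off from
this description. Put $E=E(a)$. On $\omega(X_a)$, the group $u$ acts through the
$[E:F]$ distinct conjugates of the character $a$, each with multiplicity $s$.
This is the base change to $\ov F$ of the action of $u$ on the $F$-vector space
$E^s$ through $a\colon u\to\Res_{E/F}\mathbb{G}_m$. The centralizer of that
action is $\Res_{E/F}\GL_s$.
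\end{rem}

\end{document}
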